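# A short proof of the Ando–Basterra theorem on the equivariant sigma orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Basterra proved that the $\sigma$-orientation of a circle-equivariant string bundle extends to a global section of its Thom sheaf in Grojnowski's elliptic cohomology. We give a short, self-contained proof. Every torsion point of the curve is a rational multiple of a primitive period $\lambda$. Multiplying $\sigma$ by a Gaussian makes it antiperiodic under $\lambda$, and does not change the orientation because $p_1=0$. For an antiperiodic function the naive local formula is correct up to a sign, and the sign can be read off in the Clifford algebra.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Fix $\tau$ in the upper half plane, and put $q=e^{2\pi i\tau}$, $\Lambda=2\pi i\mathbb Z+2\pi i\tau\mathbb Z$, $C=\mathbb C/\Lambda$, and
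$$
\sigma(x)=(e^{x/2}-e^{-x/2})\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.
$$
This function is odd and entire, has $\sigma'(0)=1$, and vanishes exactly on $\Lambda$. The product formula gives
$$
\sigma(x+2\pi i)=-\sigma(x),\qquad \sigma(x+2\pi i\tau)=-e^{-x-\pi i\tau}\sigma(x).\tag{1}
$$
Let $E$ denote Grojnowski's $\mathbb T$-equivariant elliptic cohomology [G], which takes values in sheaves on $C$. Its definition is recalled in §2.

**Theorem.** *Let $X$ be a finite $\mathbb T$-CW complex with fixed set $F$. Let $W=V-V'$, where $V$ and $V'$ are real $\mathbb T$-vector bundles on $X$ whose underlying bundles are spin. Suppose that the Borel-equivariant class $p_1(W)$ restricts to zero in $H^4_{\mathbb T}(F;\mathbb C)$. Then $E(W)$ is an invertible sheaf of $E(X)$-modules, and it has a global generator $\Sigma$ whose germ at the origin is the equivariant $\sigma$-orientation of $W$.*

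This contains the main theorem of Ando and Basterra [AB, Theorem 1.1]. That theorem gives a global section with this germ when $X$ is a compact smooth $\mathbb T$-manifold and $W$ is a virtual spin $\mathbb T$-bundle whose equivariant classes $w_2$ and $\frac{p_1}{2}$ vanish. Such an $X$ is a finite $\mathbb T$-CW complex [I]. Any virtual spin bundle $V-V'$ is the difference $(V\oplus3V')-4V'$ of two spin bundles. As explained in [AB], the theorem implies the rigidity of the Witten genus.

### Previous proofs

The section is forced away from finitely many torsion points of $C$. The problem is to extend it over those points.

- Ando and Basterra, following Rosu's work on the Ochanine genus [R], use the transfer calculation of Bott and Taubes [BT]. They treat points of odd and even order separately, cancel exponential factors using roots of determinant line bundles, and quote two lemmas of [BT] on orientations and signs.
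- Ando [A] removes the case distinction and obtains a canonical, natural and multiplicative generator. He uses the affine Weyl group of $\mathrm{Spin}(2d)$, Looijenga's theta functions, and a theorem of Bott and Samelson.
- Ando and Greenlees [AG] obtain a simple formula for complex bundles: the Thom class of the fixed subbundle times an Euler class of its complement. They justify it using the characteristic classes of [A] on equivariant classifying spaces.

In related work, Berwick-Evans and Tripathy [BET] construct universal Thom cocycles twisted by Looijenga line bundles. Vergne [V] simplifies Rosu's argument for the Ochanine genus, still by way of a transfer formula.

### What is new

We change the theta function to suit each torsion point. The exponential factors of the transfer calculation then never appear, so nothing is needed to cancel them. The hypothesis on $p_1$ is used only on $F$ and only with complex coefficients. The local generator is one formula, (6), valid for every order of torsion point and every rank, and checking it takes two lines.

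The topological tools are the Thom isomorphism, the splitting principle, and the definition of the spin group. We use no result from the papers above. In particular, the facts about orientations and signs that [AB] takes from [BT], and the convergence statement it takes from [R], are replaced by short direct arguments.

Several ideas are borrowed. The choice of Gaussian is a version, for a fixed curve and for Thom classes, of Liu's use of $SL_2(\mathbb Z)$ to move a possible pole of an equivariant index to the real axis [L]. That a Gaussian does not affect the genus of a string manifold is noted in [AB, §5.1]. Orienting a fixed bundle by a Clifford symbol is standard in index theory [BGV, Chapter 6], and is used in the elliptic setting in [V]. Formula (6) has the shape of the formula in [AG], and its factors go back to [BT, R].

Sections 2 and 3 contain the whole proof. Section 4 gives the sharp hypothesis and treats the other theta functions of [AB].

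## 2. Definitions

### Cohomology

All cohomology has complex coefficients, and $H^*_{\mathbb T}(\mathrm{pt})=\mathbb C[z]$. For a finite $\mathbb T$-CW complex $Y$, put
$$
\mathcal H(Y)=H_{\mathbb T}^*(Y)\otimes_{\mathbb C[z]}\mathbb C\{z\}\ \subset\ \widehat H(Y)=\prod_kH^k_{\mathbb T}(Y),
$$
where $\mathbb C\{z\}$ is the ring of convergent power series. This is an inclusion because $H^*_{\mathbb T}(Y)$ is a finite sum of graded modules $\mathbb C[z]$ and $\mathbb C[z]/z^k$. We call the elements of $\mathcal H(Y)$ *convergent*.

For a vector bundle $U$, we write $H^*(U)$ and $H^*_{\mathbb T}(U)$ for the reduced cohomology of its Thom space. If $U$ is oriented, $u(U)$ is its ordinary Thom class. An orientation of the zero bundle is a sign, and its Thom class is that sign.

For a power series $Q$ and a complex $\mathbb T$-bundle $U$ over $Y$ with equivariant Chern roots $y_i$, put $Q(U)=\prod_iQ(y_i)\in\widehat H(Y)$. If $Q$ is even, the same formula defines $Q(U)$ for a real bundle with Pontryagin roots $y_i^2$, $1\le i\le\lfloor\operatorname{rank}U/2\rfloor$. The two definitions agree on complex bundles.

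An odd series $f(x)=x+\cdots$ assigns to an oriented bundle the Thom class
$$
\phi_f(U)=u(U)\,Q_0(U),\qquad Q_0(x)=f(x)/x .
$$
The *equivariant $\sigma$-orientation* of $W$ is $\phi_\sigma(W)=\phi_\sigma(V)/\phi_\sigma(V')$.

### The Thom sheaf

For $a\in C$ of finite order $k$, let $V^a\to X^a$ be the part of $V\to X$ fixed by the subgroup of $\mathbb T$ of order $k$. For $a$ of infinite order, let it be $V^{\mathbb T}\to F$.

Choose $n\geq1$ divisible by the orders of all finite isotropy groups of $X$ and by all nonzero weights of $V$ and $V'$ along $F$. Let $A=\{a\in C:na=0\}$. For $a\notin A$ we have $X^a=F$ and $V^a=V^{\mathbb T}$, and likewise for $V'$.

The sheaf $E(V)$ is glued from the following pieces.

- Over $C\setminus A$, it is the sheaf of holomorphic functions with values in the finite-dimensional vector space $H^*(V^{\mathbb T})$.
- Over a small disc about $a\in A$, parametrized as $a+z$, it is $H^*_{\mathbb T}(V^a)\otimes_{\mathbb C[z]}\mathcal O$.

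On the punctured disc these are identified by the restriction map
$$
H^*_{\mathbb T}(V^a)\to H^*_{\mathbb T}(V^{\mathbb T})=H^*(V^{\mathbb T})[z],\qquad\psi\mapsto\psi|_F,
$$
which is an isomorphism once $z$ is inverted. Thus a germ $\psi$ at $a$ extends a function $S$ on $C\setminus A$ exactly when
$$
\psi|_F=S(a+z).\tag{2}
$$
This is the definition in [AB, §§2–3], with the charts at points outside $A$ merged into one.

The sheaf of algebras $E(X)$ is the case $V=0$. Lemma 3 will show that $E(V)$ and $E(V')$ are locally free of rank one over $E(X)$. One then sets $E(W)=E(V)\otimes_{E(X)}E(V')^{-1}$.

### The fixed point expression

Over each component of $F$, the bundle $V$ is the sum of $V^{\mathbb T}$ and complex bundles on which $\mathbb T$ acts with nonzero weights. By the splitting principle we write
$$
V|_F=V^{\mathbb T}\oplus\bigoplus_jL_j,\tag{3}
$$
where the complex line $L_j$ has weight $m_j\ne0$ and equivariant Chern class $x_j+m_jz$. Orient $V^{\mathbb T}$ so that (3) preserves orientations. For an odd entire function $f$ with $f'(0)=1$, define
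$$
S_f(V)(w)=\phi_f(V^{\mathbb T})\prod_jf(x_j+m_jw)\ \in H^*(V^{\mathbb T}).
$$
The $x_j$ are nilpotent, so this is an entire function of $w$.

We may change the sign of $m_j$ by replacing $L_j$ with its conjugate. This negates both $\phi_f(V^{\mathbb T})$ and the $j$th factor. So $S_f(V)$ *does not depend on the signs chosen for the weights*.

## 3. The proof

The first lemma lets us work with formal power series.

**Lemma 1.** *A class $\xi\in\widehat H(Y)$ is convergent if its restriction to $Y^{\mathbb T}$ is convergent.*

*Proof.* The space $H^*_{\mathbb T}(Y,Y^{\mathbb T})$ is finite-dimensional, since each cell with finite isotropy contributes at most one dimension. So for large $d$, restriction is an isomorphism of $\mathbb C[z]$-modules $H_{\mathbb T}^{\ge d}(Y)\to H_{\mathbb T}^{\ge d}(Y^{\mathbb T})$. It remains an isomorphism after tensoring with $\mathbb C\{z\}$ or with $\mathbb C[[z]]$. Hence the part of $\xi$ in degrees $\ge d$ is convergent. The rest of $\xi$ lies in $H^*_{\mathbb T}(Y)$. ∎

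Call a nonzero $\lambda\in\Lambda$ *primitive* if $\mathbb R\lambda\cap\Lambda=\mathbb Z\lambda$.

**Lemma 2.** *For each primitive $\lambda$ there is a constant $\kappa$ such that $f(x)=e^{\kappa x^2}\sigma(x)$ satisfies*
$$
f(x+\lambda)=-f(x).\tag{4}
$$

*Proof.* By (1), $\sigma(x+\lambda)=c\,e^{\gamma(x+\lambda/2)}\sigma(x)$ for some constants $c$ and $\gamma$. Setting $x=-\lambda/2\notin\Lambda$ gives $c=-1$. Take $\kappa=-\gamma/(2\lambda)$. ∎

The next lemma constructs the local generators. It assumes nothing about $p_1$.

**Lemma 3.** *Let $\lambda$ and $f$ be as in Lemma 2, let $t\in\mathbb Q$, and let $a\in C$ be the class of $t\lambda$. If the $\mathbb T$-bundle $V$ is spin, then near $a$ the sheaf $E(V)$ is free over $E(X)$ on a class $\psi(V)$ with*
$$
\psi(V)|_F=S_f(V)(t\lambda+z).
$$

*Proof.* Let $g\in\mathbb T$ be the class of $t$. Since $\lambda$ is primitive, $g$ has the same order as $a$, so $X^a$ is the fixed set of $g$. Choose an invariant metric on $V$, and decompose according to the angle $2\pi r$ through which $g$ rotates:
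$$
V|_{X^a}=V_0\oplus N,\qquad V_0=V^a,\qquad N=\bigoplus_{0<r\le1/2}V_r .
$$
For $0<r<\frac12$, the $\mathbb T$-bundle $V_r$ has a unique complex structure in which $g$ acts as $e^{2\pi ir}$. On the real bundle $V_{1/2}$ it acts as $-1$. This bundle has even rank because $g$ preserves orientation.

*Step 1: orienting $V_0$.* The group $\mathbb R$ acts through $\mathbb T$ on the oriented frame bundle of $V$. By path lifting, this action lifts uniquely to the principal spin bundle. For $y\in X^a$, the element $t\in\mathbb R$ preserves the fibre over $y$. It therefore defines a lift of $g$,
$$
\tilde g_y\in\mathrm{Spin}(V_y)\subset \mathrm{Cl}(V_y)\cong\textstyle\bigwedge^*V_y,
$$
depending continuously on $y$. Our conventions are $v^2=-|v|^2$ and $\mathrm{Spin}(0)=\{\pm1\}$. Thus, in an oriented plane with unit area element $\omega$, the one-parameter group $\cos\pi s+\omega\sin\pi s$ covers rotation through $2\pi s$.

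Split $N_y$ into orthogonal oriented planes, with area elements $\omega_j$, which $g$ rotates through angles $2\pi r_j\in(0,\pi]$. Then
$$
\tilde g_y=\pm\prod_j(\cos\pi r_j+\omega_j\sin\pi r_j).\tag{5}
$$
The component of $\tilde g_y$ in degree $\dim N_y$ is $\pm\prod_j\omega_j\sin\pi r_j$, a nonzero element of $\bigwedge^{\mathrm{top}}N_y$. These components orient $N$. Since $\sin\pi r_j>0$, this orientation is that of the planes times the sign in (5). Orient $V_0$ so that $V=V_0\oplus N$ preserves orientations.

*Step 2: the formula.* For $0<r\le\frac12$, put $Q_r(x)=f(x+r\lambda)$. Then $Q_r(0)\ne0$ because $r\lambda\notin\Lambda$. The series $Q_{1/2}$ is even, since $f(-x+\frac\lambda2)=-f(x-\frac\lambda2)=f(x+\frac\lambda2)$. So we may define the formal class
$$
\psi(V)=\phi_f(V_0)\prod_{0<r\le1/2}Q_r(V_r).\tag{6}
$$

*Step 3: restriction to $F$.* On a component of $F$, choose the signs of the weights in (3) so that
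$$
m_jt=\ell_j+r_j,\qquad \ell_j\in\mathbb Z,\quad 0\le r_j\le\tfrac12,
$$
and put $\ell=\sum_j\ell_j$. Then $V_r|_F=\bigoplus_{r_j=r}L_j$ for $r>0$, and $V_0|_F=V^{\mathbb T}\oplus\bigoplus_{r_j=0}L_j$.

At a point $y\in F$, all of $\mathbb R$ acts on the fibre of the spin bundle. It acts by the one-parameter group $\prod_j(\cos\pi m_js+\omega_j\sin\pi m_js)$, where $\omega_j$ is the area element of $L_j$. Setting $s=t$ gives
$$
\tilde g_y=(-1)^\ell\prod_{r_j>0}(\cos\pi r_j+\omega_j\sin\pi r_j).
$$
So the orientations of $N$ and $V_0$ from Step 1 are each $(-1)^\ell$ times those given by the summands of (3). Using (4), we obtain
$$
\begin{aligned}
\psi(V)|_F&=(-1)^\ell\,\phi_f(V^{\mathbb T})\prod_jf(x_j+m_jz+r_j\lambda)\\
&=\phi_f(V^{\mathbb T})\prod_jf(x_j+m_jz+m_jt\lambda)\ =\ S_f(V)(t\lambda+z).
\end{aligned}
$$

*Step 4: convergence.* We have $\psi(V)=u(V_0)\,\xi$, where $\xi=\prod_{0\le r\le1/2}Q_r(V_r)$. Each $Q_r$ has nonzero constant term, so $\xi$ is a unit of $\widehat H(X^a)$. The restrictions
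$$
\xi^{\pm1}|_F=Q_0(V^{\mathbb T})^{\pm1}\prod_jQ_{r_j}(x_j+m_jz)^{\pm1}
$$
converge. By Lemma 1, $\xi$ is a unit of $\mathcal H(X^a)$, hence of $E(X)$ on a disc about $a$. By the Thom isomorphism, $\psi(V)$ freely generates $E(V)$ on that disc. ∎

**Proof of the Theorem.** If the class of $w$ is not in $A$, then no $m_jw$ lies in $\Lambda$, so $S_\sigma(V)(w)$ freely generates $H^*(V^{\mathbb T})$ over $H^*(F)$. The same holds for $V'$. For such $w$, put
$$
S(w)=S_\sigma(V)(w)\big/S_\sigma(V')(w).
$$
With primes denoting the data of $V'$, the hypothesis says that the polynomial
$$
p(w)=p_1(V^{\mathbb T})-p_1(V'^{\,\mathbb T})+\sum_j(x_j+m_jw)^2-\sum_j(x'_j+m'_jw)^2
$$
is zero. Hence, for every function $f=e^{\kappa x^2}\sigma$,
$$
S_f(V)/S_f(V')=e^{\kappa p}\,S=S.\tag{7}
$$

Let $\lambda$ be primitive, and take $f$ from Lemma 2. By (4) and (7),
$$
S(w+\lambda)=(-1)^{\sum m_j-\sum m_j'}S(w).
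$$
The exponent has the same parity as $\sum m_j^2-\sum m_j'^{\,2}$, which is the coefficient of $w^2$ in $p$ and so vanishes. Primitive vectors generate $\Lambda$, so $S$ is $\Lambda$-periodic. It is therefore a generator of $E(W)$ over $C\setminus A$.

Each $a\in A$ is the class of some $t\lambda$ with $t\in\mathbb Q$ and $\lambda$ primitive. Take $f$ from Lemma 2 for this $\lambda$. By Lemma 3, the sheaf $E(W)$ is free near $a$ on $\Sigma_a=\psi(V)/\psi(V')$, and by (7),
$$
\Sigma_a|_F=S(t\lambda+z).
$$
This is the gluing condition (2). So $S$ and the $\Sigma_a$ define a global generator $\Sigma$.

For $a=0$, choose $t=0$, $\lambda=2\pi i$ and $f=\sigma$. Then $\tilde g=1$, and $V_0=V$ with its given orientation. Hence $\Sigma_0=\phi_\sigma(V)/\phi_\sigma(V')=\phi_\sigma(W)$. ∎

## 4. Complements

### 4.1. The sharp hypothesis

**Proposition 4.** *Let $V$ and $V'$ be spin, with no assumption on $p_1$. Then $\phi_\sigma(W)$ extends to a global section of $E(W)$ if and only if $p(w)$ is independent of $w$. In that case it extends to a global generator.*

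*Proof.* The first equality in (7) always holds. If $p$ is constant, the proof above works after multiplying $\Sigma_a$ by $e^{-\kappa p_1(W)}|_{X^a}$, which is a convergent unit by Lemma 1.

Conversely, a global section with germ $\phi_\sigma(W)$ equals $S$ away from $A$, by analytic continuation. So $S$ is periodic. Take $\lambda=2\pi i\tau$, for which $\kappa\ne0$. Then (4) and the first equality in (7) give $e^{\kappa(p(w+\lambda)-p(w))}=\pm1$. On a component of $F$, write $p(w)=\alpha+\beta w+kw^2$, where $\alpha,\beta,k$ have cohomological degrees $4,2,0$. The equation becomes
$$
e^{\kappa\lambda(\beta+k(2w+\lambda))}=\pm1 .
$$
Its degree $0$ part gives $k=0$, and its degree $2$ part then gives $\beta=0$. ∎

### 4.2. Other theta functions

Ando and Basterra also consider odd meromorphic functions $\theta(x)=x+\cdots$ whose zeros and poles lie over finitely many torsion points of $C$, and which satisfy
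$$
\theta(x+\lambda)=c(\lambda)\,e^{\gamma(\lambda)(x+\lambda/2)}\theta(x),\qquad c(\lambda)=\pm1 .
$$
Their Theorem 6.1 asserts that $\phi_\theta(W)$ extends to a global section, either under the hypotheses of their main theorem or when $W$ is spin and $\gamma=0$.

In this generality one has to allow poles. Let $\theta$ be the Ochanine function [AB, §5.2]. It has $\gamma=0$, simple zeros exactly on $\Lambda$, and a simple pole over a point $b\in C$ of order two. Let $X$ be a point and $W=4\,\mathbb C(1)-\mathbb C(2)$, where $\mathbb C(m)$ has weight $m$. Both sets of hypotheses hold. Sections of $E(W)$ are functions with at most a simple pole at $b$, but $\theta(w)^4/\theta(2w)$ has a pole of order five there.

Our argument proves the statement with the possible poles located.

**Proposition 5.** *Let $W=V-V'$ with $V$ and $V'$ spin. Assume one of the following:*

1. *$p_1(W)$ restricts to zero in $H^4_{\mathbb T}(F)$;*
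2. *$\gamma=0$, and $c(\lambda)^{\sum m_j-\sum m_j'}=1$ on $F$ for all $\lambda$.*

*Let $B\subset C\setminus\{0\}$ be the finite set of points $a$ such that $\theta$ has a pole over some $m_ja$ or a zero over some $m_j'a\ne0$. Then $\phi_\theta(W)$ extends to a meromorphic section of $E(W)$ which is holomorphic outside $B$.*

When $\gamma=0$, the sign condition in the second hypothesis is necessary, since it says that $S_\theta(V)/S_\theta(V')$ is periodic. The set $B$ is empty for $\theta=\sigma$, and for the Ochanine function with $V=0$.

*Proof.* For primitive $\lambda$, the function $f=e^{-\gamma(\lambda)x^2/(2\lambda)}\theta$ satisfies $f(x+\lambda)=c(\lambda)f(x)$. Under either hypothesis, the meromorphic function $S=S_\theta(V)/S_\theta(V')$ equals $S_f(V)/S_f(V')$, and so is periodic as before. Enlarge $A$ to contain $B$. Then $S$ is holomorphic outside $A$. At $a=0$ use the germ $\phi_\theta(W)$, which converges by Lemma 1.

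Let $a\in A\setminus B$ be nonzero, represented by $t\lambda$. On components of $X^a$ that miss $F$, use the zero germ. On the others, use
$$
\frac{\phi_f(V_0)}{\phi_f(V_0')}\prod_{0<r\le1/2}Q_r(V_r)\cdot(1/Q_r)(V_r').
$$
On such a component, if $V_r\ne0$ and $r>0$, then $r\lambda$ represents some $\pm m_ja\neq0$. The same holds for $V'$. Since $a\notin B$, all the series applied to nonzero bundles are holomorphic at $0$.

If $c(\lambda)=-1$, Step 3 of Lemma 3 applies unchanged.

If $c(\lambda)=1$, then $Q_{1/2}$ and $1/Q_{1/2}$ are odd. For an odd series $Q$ and an oriented bundle $U$ of even rank with Euler class $e(U)$, define $Q(U)=e(U)\cdot(Q/x)(U)$. In rank zero this is the orientation sign. Orient $V_{1/2}$ so that $N=\bigoplus_{r>0}V_r$ preserves orientations, and do the same for $V'$. In Step 3, both $V_0$ and $V_{1/2}$ now contribute the sign $(-1)^\ell$. These signs cancel, as is required when $f(x+\lambda)=f(x)$.

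In both cases the class restricts to $S(t\lambda+z)$, and its coefficient with respect to $u(V_0)/u(V_0')$ converges by Lemma 1. So it extends $S$ over $a$. ∎
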